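# How-To choose and extrapolate the cut-off in EPRL spin foam amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical calculations in the Lorentzian EPRL model truncate six infinite sums per vertex at a cut-off $\Delta l$. We determine the resulting error. At fixed nonzero boundary spins it is $O(\Delta l^{-2})$, and we compute the coefficient of the leading term. This coefficient obeys a selection rule. For a vertex with all spins $1/2$ we prove that it is nonzero, except possibly at isolated values of the Immirzi parameter. Whenever it is nonzero, the geometric convergence assumed in the Aitken extrapolation scheme is impossible, and we give a replacement. For Regge boundary data with large spins we find a sharp threshold for $\Delta l$, written in terms of the geometry of the 4-simplex. Above it the truncated vertex has the correct asymptotics, and below it the truncated vertex is negligible.

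## 1 Introduction

The booster decomposition [2] writes the vertex amplitude of the EPRL model [1] as a sum over six unbounded virtual spins $l_f\ge j_f$. The numerical libraries [3,4] keep the terms with $l_f\le j_f+\Delta l$. The vertex is finite [5], but the finiteness proofs do not estimate what is discarded.

Donà and Frisoni [6], building on [7], bracket the limit under two assumptions: the ratios of consecutive shells increase, and their limit is smaller than one. Their lower bound is the Aitken extrapolation, which was then used for radiative corrections [8]. They leave open how to choose $\Delta l$, and the review [9] records that no error estimate is known. The recent library of Martinon [4] reaches much larger cut-offs, but convergence is still assessed numerically.

The problem is harder at large spins. Donà, Fanizza, Sarno and Speziale [10] found that $\Delta l=0$ captures the qualitative asymptotics for Euclidean boundary data and fails for Lorentzian data. They explained this through Euclidean 4-simplices whose tetrahedra are transformed by the booster functions, and the critical points of a single booster were obtained in [11]. To our knowledge, neither a convergence rate nor a sharp threshold for $\Delta l$ has been proved.

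We fill this gap in four steps.

- **Step 1. Bound the error.** In Section 3 we bound it by an explicit four-dimensional integral, which is $O(\Delta l^{-2})$.
- **Step 2. Compute its leading term.** In Section 4 we find the coefficient of $\Delta l^{-2}$ and show that the exponent is optimal.
- **Step 3. Extrapolate.** In Section 5 we show what the scheme of [6] misses and how to correct it.
- **Step 4. Choose the cut-off at large spins.** In Section 6 we prove the threshold.

Two appendices contain the representation theory. All results are analytic.

## 2 Overview of the truncated vertex

We write $N=\Delta l$ and label the tetrahedra by $a=0,\dots,4$, with the gauge fixing $g_0=1$. The link $ab$ carries the principal series representation $(\rho_{ab},j_{ab})$ of $SL(2,\mathbb C)$. We allow any real $\rho_{ab}$, which covers both conventions in use, $\rho=\gamma j$ and $\rho=\gamma(j+1)$. Link labels are omitted when they are clear.

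Let $Y$ embed the spin $j$ representation as the lowest spin sector. Let $P_l$ project on spin $l$, and put $P=\sum_{l\le j+N}P_l$. Define
$$
M_{ab}=Y^\dagger g_a^{-1}g_bY,\qquad M^N_{ab}=Y^\dagger g_a^{-1}P\,g_bY .
$$
The two matrices agree on the four links $0a$. We call the other six links *inner*. Contraction with the five boundary intertwiners is a linear functional $\iota$, and
$$
A=\int\prod_{a=1}^4 dg_a\ \iota\Big(\bigotimes_{a<b}M_{ab}\Big),\qquad
A_N=\int\prod_{a=1}^4 dg_a\ \iota\Big(\bigotimes_{a<b}M^N_{ab}\Big). \tag{1}
$$
Expanding $P$ shows that $A_N$ is the truncated booster sum of [2–4,6].

We use the Cartan decomposition
$$
g=u\,b(r)\,v^{-1},\qquad b(r)=\mathrm{diag}(e^{r/2},e^{-r/2}),\qquad dg=\frac{\sinh^2r}{4\pi}\,dr\,du\,dv,
$$
with normalized Haar measures on $SU(2)$. The weight of spin $l$ in the boosted states is
$$
w_l(r)=\sum_{|m|\le j}|d_{lm}(r)|^2,\qquad d_{lm}(r)=\langle l,m|b(r)|j,m\rangle,\qquad \sum_lw_l(r)=2j+1 .
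$$
Matrix norms are Hilbert–Schmidt norms. Until Section 6, constants $C$ may depend on the boundary data.

## 3 How-To bound the truncation error

For the link $0a$ put $\mu_a=w_j(r_a)^{1/2}$. For an inner link put
$$
\nu_{ab}^2=\sum_{l\ge j}\frac{w_l(r_a)w_l(r_b)}{2l+1},\qquad
\bar\nu_{ab}^{\,2}=\sum_{l>j+N}\frac{w_l(r_a)w_l(r_b)}{2l+1}.
$$

**Theorem 1.** *For all boundary data and $N\ge2$,*
$$
|A-A_N|\le\|\iota\|\sum_{f}\int\prod_{a=1}^4\frac{\mu_a\sinh^2r_a\,dr_a}{4\pi}\ \bar\nu_f\prod_{f'\ne f}\nu_{f'}\ \le\ C\,\frac{(\log N)^{q}}{N^2}. \tag{2}
$$
*Here $f,f'$ run over the inner links, and $q$ is the number of vanishing spins among the $j_{0a}$.*

*Proof.* We have $\|M_{0a}\|=\mu_a$. At fixed rapidities, the norm of an inner matrix depends only on $u_a^{-1}u_b$. By Schur orthogonality, the $L^2(SU(2))$ norm of $M_{ab}$ is $\nu_{ab}$, that of $M_{ab}-M_{ab}^N$ is $\bar\nu_{ab}$, and that of $M_{ab}^N$ is at most $\nu_{ab}$.

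The inner links split into two spanning trees, $\{12,23,34\}$ and $\{13,14,24\}$. Along a tree the variables $u_a^{-1}u_b$ are independent and Haar distributed. Cauchy–Schwarz therefore gives, for any functions $F_{ab}$,
$$
\int\prod_adu_a\prod_{\rm inner}|F_{ab}(u_a^{-1}u_b)|\le\prod_{\rm inner}\|F_{ab}\|_{L^2}. \tag{3}
$$
(Spanning trees were used for finiteness of the Barrett–Crane vertex in [12].) Replacing $M_f$ by $M_f^N$ one link at a time and applying (3) proves the first inequality.

For the second we use Lemma A of Appendix A. Let $r_a\ge r_b$. The logarithm in Lemma A(ii) satisfies $\Lambda_l(r_a)\le(1+r_a-r_b)\Lambda_l(r_b)$, so
$$
\frac{w_l(r_a)}{2l+1}\le C(1+r_a-r_b)^2e^{-2r_a}\Lambda_l(r_b)^2 .
$$
Next, $\sum_lw_l(r_b)\Lambda_l(r_b)^2\le C$. Indeed $\Lambda_l(r_b)=1$ for $l+1\ge e^{r_b}$, and by (ii) the remaining terms are bounded by a Riemann sum for $\int_0^1x(1-\log x)^4dx$. Using Lemma A(iii) when $N\ge e^{r_b}$, we obtain
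$$
\nu_{ab}\le C(1+r_a-r_b)e^{-r_a},\qquad
\bar\nu_{ab}\le C(1+r_a-r_b)e^{-r_a}\min\{1,(e^{r_b}/N)^4\}. \tag{4}
$$

Suppose $q=0$. Then $\mu_a\le Ce^{-r_a}$ by Lemma A(v). Consider the sector $r_1\ge r_2\ge r_3\ge r_4$; the others are treated alike. The exponentials combine into
$$
e^{r_1+r_2+r_3+r_4}\,e^{-3r_1-2r_2-r_3}=e^{-2r_1-r_2+r_4}.
$$
Every inner link has an end with rapidity at most $r_2$. With $\sigma_a=r_a-\log N$, the integrand in (2) is thus at most $CN^{-2}F(\sigma)$, where
$$
F(\sigma)=(1+\sigma_1-\sigma_4)^6\,e^{-2(\sigma_1-\sigma_2)-(\sigma_2-\sigma_4)}\,e^{-2\sigma_2}\min\{1,e^{4\sigma_2}\}. \tag{5}
$$
This function decays exponentially in all directions of the sector $\sigma_1\ge\dots\ge\sigma_4$ of $\mathbb R^4$, so it is integrable.

If $j_{0a}=0$, Lemma A(i) gives an extra factor $1+r_a\le(1+\log N)(1+|\sigma_a|)$. The same estimates with $\nu$ on all six links show that the integrals (1) converge absolutely. ∎

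The middle expression in (2) is an error bar that needs no assumption on the shells.

## 4 How-To compute the leading error

The bound (5) shows that the error comes from the region where all four rapidities are close to $\log N$. There the spherical harmonics become plane waves, and each inner link carries a momentum $p\in\mathbb R^2$ with $|p|=l/N$.

Let $K_\nu$ be the modified Bessel function and $\phi$ the polar angle of $p$. Define
$$
h_m(x)=\frac{\sqrt{(2j+1)\binom{2j}{j+m}}}{|\Gamma(1+j+i\rho)|}\Big(\frac x2\Big)^jK_{m-i\rho}(x).
$$
For an inner link, and for a link $0a$ with a sign $s=\pm1$, define the matrices
$$
W_{ab}(p)_{mm'}=t_at_b\,\overline{h_m(t_a|p|)}\,h_{m'}(t_b|p|)\,e^{i(m'-m)\phi},\qquad
Q_a^s=\frac{2j+1}{j-is\rho}\,t_a^{1+is\rho}\,|j,sj\rangle\langle j,sj| .
$$
With $p_{ba}=-p_{ab}$, the measure on conserved momenta is
$$
d\Omega=\prod_{\rm inner}d^2p_{ab}\prod_{a=2}^4\delta^2\Big(\sum_bp_{ab}\Big).
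$$

**Theorem 2.** *Suppose that the four spins $j_{0a}$ are positive. Then*
$$
A-A_N=\frac1{N^2}\sum_{s}c_s\,(2N)^{-i\sum_as_a\rho_{0a}}+o(N^{-2}), \tag{6}
$$
*where the sum runs over the signs $s\in\{\pm1\}^4$ with $\sum_as_aj_{0a}=0$. The coefficients are the absolutely convergent integrals*
$$
c_s=\frac4{(4\pi)^7}\int_{\mathbb R_+^4}\prod_a\frac{dt_a}{t_a^3}\int_{\max|p_{ab}|>1}d\Omega\ \ \iota\Big(\bigotimes_aQ_a^{s_a}\otimes\bigotimes_{\rm inner}W_{ab}(p_{ab})\Big). \tag{7}
$$

For $\rho=\gamma j$ the selection rule cancels every phase in (6). The same happens for $\rho=\gamma(j+1)$ when the four $j_{0a}$ are equal. In both cases
$$
A-A_N=cN^{-2}+o(N^{-2}),\qquad c=\sum_sc_s. \tag{8}
$$
If no signed sum of the $j_{0a}$ vanishes, the error is $o(N^{-2})$. The choice of the gauge-fixed tetrahedron can therefore remove the leading error.

*Proof.* Put $t_a=2Ne^{-r_a}$. By (5), dominated convergence applies to the rapidity integrals in $N^2(A-A_N)$, so we may work at fixed $t_a$.

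*Variables.* The intertwiner at node $0$ is invariant, so we can set $u_1=1$. The intertwiner at node $a$ absorbs $v_a$, and also any rotation about the third axis on the right of $u_a$. We may thus take $u_a$ to be the rotation that tilts the third axis by the angle $|y_a|/N$ towards $y_a\in\mathbb R^2$, with $y_1=0$. For bounded $y_a$,
$$
\frac{\sinh^2r_a\,dr_a}{4\pi}\sim\frac{N^2dt_a}{4\pi t_a^3},\qquad du_a\sim\frac{d^2y_a}{4\pi N^2}.
$$

*Limits of the matrices.* Lemma A(v) gives
$$
2N\,M_{0a}=\sum_s(2N)^{-is\rho}Q_a^s+o(1).
$$
For an inner link,
$$
(M_{ab})_{mm'}=\sum_l\overline{d_{lm}(r_a)}\,D^l_{mm'}(u_a^{-1}u_b)\,d_{lm'}(r_b).
$$
Let $l/N\to|p|$, and let $\alpha$ be the polar angle of $y=y_b-y_a$. The Mehler–Heine limit (A.2) gives
$$
D^l_{mm'}(u_a^{-1}u_b)\to e^{i(m'-m)\alpha}J_{m'-m}(|p||y|)=\int\frac{d\phi}{2\pi}\,e^{i(m'-m)\phi+ip\wedge y}.
$$
By Lemma A(iv), the sum over $l$ is asymptotically a Riemann sum. Lemma A(ii) dominates its terms and Lemma A(iii) controls its tail. Hence, boundedly and pointwise in $y$,
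$$
M_{ab}\to k_{ab}(y)=\frac1\pi\int d^2p\ W_{ab}(p)\,e^{ip\wedge y}. \tag{9}
$$
The limit of $M^N_{ab}$ is the same integral restricted to $|p|\le1$.

*Large angles.* The same Riemann sum argument and Plancherel's theorem give
$$
N^2\nu_{ab}^2\to\frac1\pi\int d^2p\,\|W_{ab}\|^2=\frac1{4\pi}\int d^2y\,\|k_{ab}\|^2,
$$
and likewise for $M^N_{ab}$. The rescaled $L^2$ mass of $M_{1a}$ in $|y_a|>R$ therefore converges to that of $k_{1a}$, which is small for large $R$. The same holds for the truncated matrices. Inequality (3) and its planar version then show that the region $\max_a|y_a|>R$ is negligible as $N\to\infty$ and then $R\to\infty$. So we may take the limit inside the $y$ integrals.

*Momentum space.* The three $y$ integrals produce $(2\pi)^6$ times the delta functions in $d\Omega$. This is clear for Schwartz functions and extends by continuity in $L^2$. Indeed, the momenta on either tree are free coordinates for $d\Omega$, so (3) also holds in momentum space. Together with the limit of (4), this proves absolute convergence of (7).

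The difference $A-A_N$ keeps the region $\max|p_{ab}|>1$. The constants multiply to
$$
\frac{N^8}{(4\pi)^4}\cdot\frac1{(4\pi N^2)^3}\cdot\frac1{(2N)^4}\cdot\frac{(2\pi)^6}{\pi^6}=\frac4{(4\pi)^7N^2}.
$$
Finally, the intertwiner at node $0$ vanishes unless its magnetic indices $s_aj_{0a}$ add up to zero. ∎

### 4.1 An example: the vertex with all spins 1/2

Choose the intertwiners that pair the links into three loops:
$$
\iota=\mathrm{Tr}(M_{01}M_{12}M_{20})\,\mathrm{Tr}(M_{03}M_{34}M_{40})\,\mathrm{Tr}(M_{13}M_{32}M_{24}M_{41}).
$$
This has the form (1), because $(M_{ba})_{nm}=\overline{(M_{ab})_{mn}}=(-1)^{m-n}(M_{ab})_{-m,-n}$, also after truncation [6, App. B]. Formula (9) holds for either orientation of a link, and $M_{a0}$ contributes the adjoint of $Q_a^s$.

**Proposition 3.** *For this vertex, in both conventions for $\rho$, the coefficient $c$ is positive at $\gamma=0$ and nonzero for all $\gamma$ outside a discrete set.*

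*Proof.* At $\gamma=0$ we have $h_m(x)=\sqrt2e^{-x}$, and so
$$
\sum_sQ^s_a=4t_a\mathbb 1,\qquad W_{ab}=4t_at_b\,e^{-(t_a+t_b)|p|}E(p),
$$
where $E(p)$ projects on the spinor $(e^{-i\phi/2},e^{i\phi/2})$.

Solve momentum conservation with four points of the plane, $p_{ab}=X_c-X_d$ for $(abcd)$ an even permutation of $(1234)$. Let $\mathcal P_a$ be the perimeter of the triangle opposite to $X_a$. The $t$ integrals are elementary and give
$$
c=\frac{256}{\pi^7}\int_{\mathrm{diam}X>1}d\Omega\ \frac{T_{12|34}}{\prod_a\mathcal P_a^2},\qquad
T_{12|34}=\mathrm{Tr}\big(E(p_{13})E(p_{32})E(p_{24})E(p_{41})\big).
$$

The four momenta in the trace are $X_4-X_2$, $X_4-X_1$, $X_3-X_1$ and $X_3-X_2$. They are consecutive vertices of a parallelogram, which encloses the origin exactly when the segments $X_1X_2$ and $X_3X_4$ cross. The overlap of two spinors is the cosine of half the difference of their angles. It follows that
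$$
T_{12|34}=\pm\prod_a\cos(\theta_a/2),
$$
where $\theta_a$ is the angle that the other segment subtends at $X_a$. The sign is negative exactly when the segments cross.

The rest of the integral is symmetric in the four points, so we may average $T$ over the three pairings. If the points are not in convex position, no segments cross and all three terms are positive.

If they form a convex quadrilateral, only the pairing into diagonals is negative, and its $\theta_a$ are the interior angles. In each other pairing, $\theta_a$ is the angle between a side and a diagonal, which is smaller. Each positive term then exceeds the modulus of the negative one. Hence $c>0$ at $\gamma=0$.

It remains to show that $c$ is real analytic in $\gamma$. The functions $h_m$ and $\overline{h_m}$ extend holomorphically from real $\rho$ to a strip $|\mathrm{Im}\,\rho|<\epsilon$. Since $|K_\nu|\le K_{\mathrm{Re}\,\nu}$, they are bounded there by $Cx^{-\epsilon}e^{-x/2}$, locally uniformly in $\rho$. Thus
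$$
\|W_{ab}\|_{L^2}\le Ct_{\min}(t_{\max}/t_{\min})^\epsilon,
$$
with an additional factor $e^{-t_{\max}/4}$ on $|p|>1$. The majorant (5) is multiplied by at most $e^{C\epsilon\sum_a|\sigma_a|}$, and stays integrable for small $\epsilon$. So $c$ is analytic and not identically zero. ∎

## 5 How-To extrapolate

Let $a_N=A_N-A_{N-1}$ be the shells and $q_N=a_N/a_{N-1}$ their ratios. For positive shells whose ratios increase to $L<1$, the bounds of [6] read
$$
A_N^{\rm Ait}:=A_N+a_N\frac{q_N}{1-q_N}<A<A_N+a_N\frac L{1-L}. \tag{10}
$$

**Corollary 4.** *Suppose that (8) holds. Then, with no further assumption,*
$$
A=\tfrac13(4A_{2N}-A_N)+o(N^{-2}). \tag{11}
$$
*If $c\neq0$, the ratios cannot converge to a limit of modulus less than one. If moreover the shells are eventually positive with increasing ratios, then*
$$
q_N=1-\frac3N+o(N^{-1}),\qquad A-A_N^{\rm Ait}\sim\frac c{3N^2},\qquad A=\tfrac12\big(3A_N^{\rm Ait}-A_N\big)+o(N^{-2}), \tag{12}
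$$
*and the upper bound in (10), used with any fixed $L<1$, is false for all large $N$.*

*Proof.* Equation (11) follows directly from (8). A limit ratio of modulus less than one would make $A-A_N$ exponentially small, contradicting $c\ne0$.

Under the last hypothesis the ratios must increase to $1$, so $a_N$ eventually decreases. For $\beta>1$,
$$
\sum_{N<n\le\beta N}a_n\sim c(1-\beta^{-2})N^{-2}.
$$
Bounding this sum by its first and last terms and letting $\beta\to1$ gives $a_N\sim2cN^{-3}$.

The sequence $-\log q_n$ also decreases, and its sum over $N<n\le\beta N$ tends to $3\log\beta$. The same argument gives $-\log q_N\sim3/N$. The Aitken correction is therefore asymptotic to $2c/(3N^2)$, which proves (12). A correction with fixed $L<1$ is only $O(N^{-3})$. ∎

Aitken's method thus removes two thirds of the error and does not improve its order. Formula (11) is Richardson's rule, and the last formula in (12) is of the modified Aitken type [13]. What they need, and what Theorem 2 supplies, is the exponent.

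### 5.1 An example: the $\Delta_4$ amplitude

The amplitude computed in [6] is a finite sum of products of four vertices. Each gauge-fixed tetrahedron has four spins equal to $1$. Hence (8) holds for every vertex, and so for the whole amplitude, and (11) applies.

The tables of [6] give $A_{12}=3.50$ and $A_{24}=3.60$, in units of $10^{-36}$. Formula (11) turns these into $3.63$. The values $A_{25}=3.61$ and $A_{25}^{\rm Ait}=3.63$ in (12) give $3.64$. This is arithmetic on rounded published numbers, not a certified enclosure. We have not proved $c\ne0$ for these particular data, but the hypothesis $L<1$ requires $c=0$.

## 6 How-To choose the cut-off at large spins

Take a nondegenerate 4-simplex, either Euclidean or Lorentzian with spacelike tetrahedra. Let $j_{ab}$ now denote its areas, and let $n_{ab}$ be the outward unit normals of tetrahedron $a$ in its own frame. We use spins $\lambda j_{ab}$, labels $\rho_{ab}=\gamma\lambda j_{ab}+O(1)$, and the coherent boundary state
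$$
\iota\Big(\bigotimes M_{ab}\Big)=\prod_{a<b}\langle\lambda j_{ab},-n_{ab}|M_{ab}|\lambda j_{ab},n_{ba}\rangle .
$$
The group integrals in (1) average these states into coherent intertwiners.

Stationary phase gives an amplitude $A$ of order $\lambda^{-12}$, oscillating with the Regge action [14]; see [15] for nondegeneracy of the Hessian. We use this only to interpret the theorem below.

Let $\tau>0$ be the height of the 4-simplex over tetrahedron $0$. Let $e_{ab}$ be the edge shared by that tetrahedron and the inner triangle $ab$. Define
$$
\kappa_*=\max_{\rm inner}\Big(\sqrt{j_{ab}^2+\tfrac14(1+\gamma^2)\,\tau^2|e_{ab}|^2}-j_{ab}\Big) \tag{13}
$$
for Lorentzian data, and $\kappa_*=0$ for Euclidean data.

**Theorem 5.** *Let $\lambda\to\infty$ with $N/\lambda\to\kappa\in[0,\infty)$. For every $\epsilon>0$,*
$$
A_N=A+O(\lambda^{-29/2+\epsilon})\quad\text{if }\kappa>\kappa_*,\qquad\qquad
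A_N=O(\lambda^{-29/2+\epsilon})\quad\text{if }\kappa<\kappa_* .
$$
*Both remainders are $O(\lambda^{-\infty})$, that is, smaller than any power, unless $\kappa>0$ and the six numbers $\kappa(2j_{ab}+\kappa)/|e_{ab}|^2$ coincide.*

Above the threshold, the truncation preserves the Regge asymptotics and its first two corrections in $1/\lambda$. Below it, the truncated vertex has no term at any of these orders. In particular, every fixed cut-off gives $O(\lambda^{-\infty})$ for Lorentzian data.

### 6.1 The matching equations

The rotation and boost generators combine into a complex vector, which transforms by $R(g)\in SO(3,\mathbb C)$. The state $g_aY|\lambda j_{ab},n_{ab}\rangle$ is peaked, in units of $\lambda$, on
$$
L_{ab}+iK_{ab}=(1+i\gamma)B_{ab},\qquad B_{ab}=j_{ab}R(g_a)n_{ab}.
$$
By Lemma B of Appendix B, the full matrix element on a link is negligible unless $B_{ab}+B_{ba}=0$. The truncated one is only guaranteed to be negligible when $L_{ab}+L_{ba}\ne0$. We therefore study the set $Z$ where
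$$
B_{a0}+B_{0a}=0\quad(a=1,\dots,4),\qquad L_{ab}+L_{ba}=0\quad\text{on the inner links}. \tag{14}
$$

Place tetrahedron $0$ in $\mathbb R^3$, with outward normals $\hat z_a$. Orient $e_{ab}$ as the boundary of its face $a$, so that $e_{ba}=-e_{ab}$. Let $x$ be the projection of the fifth vertex to $\mathbb R^3$, and let $v$ be a point of the edge $e_{ab}$. The projected triangle $ab$ has area vector
$$
S_{ab}=\tfrac12e_{ab}\times(x-v)=\alpha_{ab}\hat z_a+\xi_a^*\,e_{ab}\times\hat z_a,\qquad S_{ba}=-S_{ab}.
$$
Here $\xi_a^*=\frac12\hat z_a\cdot(x-v)$ does not depend on $b$.

Put $\vartheta=i\tau/2$ for Lorentzian data and $\vartheta=\tau/2$ for Euclidean data. Then $j_{ab}^2=|S_{ab}|^2+\vartheta^2|e_{ab}|^2$. The height of tetrahedron $a$ over face $a$ is $2\eta_a$, where $\eta_a^2=\xi_a^{*2}+\vartheta^2>0$.

Choose the frame of tetrahedron $a$ by gluing it to the outside of face $a$. Then
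$$
n_{a0}=-\hat z_a,\qquad j_{ab}n_{ab}=\alpha_{ab}\hat z_a+\eta_a\,e_{ab}\times\hat z_a .
$$
The first equations in (14) say that $R(g_a)$ is a rotation about $\hat z_a$ by a complex angle $\chi_a=\varphi_a+ir_a$, where $r_a$ is now a signed rapidity. Thus
$$
B_{ab}=\alpha_{ab}\hat z_a+\xi_a\,e_{ab}\times\hat z_a+\zeta_a\,e_{ab},\qquad(\xi_a,\zeta_a)=\eta_a(\cos\chi_a,\sin\chi_a).
$$
To obtain $L_{ab}$ we replace $\xi_a,\zeta_a$ by $\xi_a'=\mathrm{Re}[(1+i\gamma)\xi_a]$ and $\zeta_a'=\mathrm{Re}[(1+i\gamma)\zeta_a]$. These satisfy
$$
\xi_a'+i\zeta_a'=\eta_ae^{i\varphi_a}(\cosh r_a-i\gamma\sinh r_a). \tag{15}
$$
This is the rotation and dilation found in [11].

The remaining equations in (14) are linear in the primed variables:
$$
(\xi_a'-\xi_a^*)\,e_{ab}\times\hat z_a+(\xi_b'-\xi_b^*)\,e_{ba}\times\hat z_b+(\zeta_a'-\zeta_b')\,e_{ab}=0 .
$$
The three vectors are independent. Hence $\xi_a'=\xi_a^*$, and all the $\zeta_a'$ equal one real number $\beta$. On $Z$ we conclude that
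$$
|L_{ab}|^2=\ell_{ab}(\beta)^2:=j_{ab}^2+(\beta^2-\vartheta^2)|e_{ab}|^2,\qquad
\beta^2-\vartheta^2=(1+\gamma^2)\,\eta_a^2\sinh^2r_a . \tag{16}
$$
The $\ell_{ab}(\beta)$ are the areas of a Euclidean 4-simplex of height $2|\beta|$, in agreement with the picture of [10].

Put $\beta_*=|\mathrm{Re}[(1+i\gamma)\vartheta]|$. In both signatures,
$$
\kappa_*=\max_{\rm inner}\big(\ell_{ab}(\beta_*)-j_{ab}\big).
$$
At a point of $Z$ with $|\beta|\ne\beta_*$, three further facts hold.

1. *Every inner link has $B_{ab}+B_{ba}\ne0$.* Otherwise the same linear independence gives $\xi_a=\xi_a^*$. Then $\zeta_a=\pm\vartheta$, so $|\beta|=\beta_*$.
2. *Every inner link has $L_{ab}\times K_{ab}\ne0$ at both ends.* By (16), all $r_a$ are nonzero, so $\mathrm{Im}B_{ab}\ne0$. Since $B_{ab}\cdot B_{ab}=j_{ab}^2$, the vector $\mathrm{Re}B_{ab}$ is nonzero and orthogonal to it. Finally, $L\times K=(1+\gamma^2)\,\mathrm{Re}B\times\mathrm{Im}B$.
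3. *Near the point, $Z$ is a smooth curve, and the violation of (14) is comparable to the distance from $Z$.* The first equations in (14) have rank $16$. The map (15) is a local diffeomorphism for $r_a\neq0$, and the linear equations have rank $7$. The total rank is $23$, on a space of dimension $24$.

### 6.2 Proof of Theorem 5

All matrix elements have modulus at most $1$. We first remove the noncompact part of the integrals.

*Very large rapidities.* By Lemma A(i), $\mu_a$ and $\nu_{ab}$ are bounded by a fixed power of $\lambda$ times $r/\sinh r$, where $r$ is the largest rapidity on the link. Apply (3) as in Section 3. For both $A$ and $A_N$, the region $\max_ar_a>H\log\lambda$ contributes $O(\lambda^{C-H})$, with $C$ independent of $H$.

The complementary region has volume $O(\lambda^{8H})$. It therefore suffices to show that both integrands are uniformly $O(\lambda^{-\infty})$ outside a fixed compact set.

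*The truncated integrand.* Suppose $r_a$ is large. The three inner normals at node $a$ are pairwise non-parallel. So one of them makes an angle bounded below with the boost axis of $g_a$, and Lemma B(d) applies to that link.

*The full integrand.* Consider the five points $g_aSU(2)$ of hyperbolic space. Let $a,b$ realize their diameter $D$, which is large. The open balls of radius $D/2$ about these two points are disjoint. One of them, say the one about $a$, contains at most two of the five points.

At least three nodes $c$ are then at distance at least $D/2$ from $a$. Let $\theta$ be the angle at $a$ between the directions of $b$ and $c$. The hyperbolic law of cosines and the maximality of $D$ give
$$
1-\cos\theta\le\frac{\coth D}{\sinh(D/2)}.
$$
The corresponding links have almost the same boost axis at $a$, while their normals are pairwise non-parallel. Lemma B(d) applies to one of them.

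*The compact part.* By compactness, it suffices to estimate the integrals near each point.

- Near a point outside $Z$, both integrands are $O(\lambda^{-\infty})$ by Lemma B(a).
- Near a point of $Z$ with $|\beta|=\beta_*$, we use Lemma B(b). If $\kappa>\kappa_*$, all six projectors can be removed with error $O(\lambda^{-\infty})$. If $\kappa<\kappa_*$, one projector makes the truncated integrand $O(\lambda^{-\infty})$.
- Near a point of $Z$ with $|\beta|\ne\beta_*$, all six full inner matrix elements are $O(\lambda^{-\infty})$ by fact 1. If $\ell_{ab}(\beta)\ne j_{ab}+\kappa$ on some link, Lemma B(b) shows that the truncated element on that link is also $O(\lambda^{-\infty})$.

The only case left is $|\beta|\neq\beta_*$ with $\ell_{ab}(\beta)=j_{ab}+\kappa$ on all six links. By (16), the six numbers in the theorem then all equal $\beta^2-\vartheta^2>0$.

In this case, fact 3 and Lemma B(a) confine the truncated integral to a tube of radius $\lambda^{-1/2+\epsilon}$ about $Z$. Its volume is $O(\lambda^{-23/2+23\epsilon})$. By facts 1 and 2, Lemma B(c) bounds each of the six inner elements by $O(\lambda^{-1/2+\epsilon})$. The contribution is $O(\lambda^{-29/2+29\epsilon})$, and $\epsilon$ is arbitrary. ∎

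### 6.3 An example: the isosceles Lorentzian 4-simplex

The Lorentzian data of [10] have $j_{0a}=5$ and inner areas $2$. Tetrahedron $0$ is regular and $x$ is its centre. This gives $|S_{ab}|^2=25/6$ and $\tau^2|e_{ab}|^2/4=1/6$, so
$$
\kappa_*=\sqrt{4+\frac{1+\gamma^2}6}-2 .
$$
The threshold is $\Delta l\approx0.099\,\lambda$ at $\gamma=1.2$ and $\Delta l\approx0.198\,\lambda$ at $\gamma=2$. Both exceed $(5/\sqrt6-2)\lambda\approx0.041\,\lambda$, the cut-off at which the curve $Z$ first enters the sum.

The growth with $\gamma$ agrees qualitatively with the sensitivity of Lorentzian data to the cut-off reported at $\gamma=2$ in [4]. Theorem 5 does not describe the transition at $\kappa=\kappa_*$.

## Appendix A. Boost toolbox

**Lemma A.** *Fix $j$ and $\rho$, and put $\Lambda_l(r)=1+\max\{0,\,r-\log(l+1)\}$.*

(i) $|d_{lm}(r)|\le\sqrt{(2l+1)(2j+1)}\ r/\sinh r$.

(ii) $w_l(r)\le C(2l+1)e^{-2r}\Lambda_l(r)^2$.

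(iii) $\sum_{l>H}w_l(r)\le C(e^r/H)^8$.

(iv) *There are phases $\omega_l$, independent of $m$ and $r$, with the following property. If $l/N\to p>0$ and $t=2Ne^{-r}$ is fixed, then $\sqrt N\,\overline{\omega_l}\,d_{lm}(r)\to\sqrt{2p}\,t\,h_m(pt)$.*

(v) *If $j>0$, then as $r\to\infty$,*
$$
d_{jm}(r)=\sum_{s=\pm1}\delta_{m,sj}\,\frac{2j+1}{j-is\rho}\,e^{-(1+is\rho)r}+o(e^{-r}).
$$

*Proof.* In the standard realization on $L^2(\mathbb C)$ [16], the canonical basis is
$$
f_{lm}(z)=\sqrt{\tfrac{2l+1}\pi}\,(1+|z|^2)^{-1-i\rho}\,e^{i(j+m)\arg z}\,\mathsf d^l_{-j,m}(2\arctan|z|),
$$
where $\mathsf d^l$ is Wigner's small matrix. The boost acts by $(b(r)f)(z)=e^{(1+i\rho)r}f(e^rz)$. Therefore
$$
d_{lm}(r)=\sqrt{(2l+1)(2j+1)\tbinom{2j}{j+m}}\;e^{-(1-i\rho)r}\int_0^\infty\frac{2y^{1+j+m}\,\mathsf d^l_{-j,m}(2\arctan e^{-r}y)}{(1+y^2)^{1+j+i\rho}\,(1+e^{-2r}y^2)^{1-i\rho}}\,dy. \tag{A.1}
$$
We have $|\mathsf d^l|\le1$ and $\binom{2j}{j+m}^{1/2}y^{j+m}\le(1+y^2)^j$. The remaining integral is elementary and gives (i).

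For fixed $m,m'$, the classical results on Jacobi polynomials [17, Theorems 7.32.2 and 8.1.1] give
$$
|\mathsf d^l_{mm'}(\theta)|\le C\min\{1,((l+1)\sin\theta)^{-1/2}\},\qquad \mathsf d^l_{mm'}(x/l)\to J_{m'-m}(x), \tag{A.2}
$$
the limit being locally uniform in $x$. The integrand in (A.1) is thus at most
$$
\frac{Cy}{1+y^2}\,\min\{1,((l+1)e^{-r}y)^{-1/2}\}.
$$
Integrating this bound proves (ii).

The same bound allows dominated convergence in (iv). The limit is evaluated with [18, Eq. 10.22.46],
$$
\int_0^\infty\frac{y^{n+1}J_n(xy)}{(1+y^2)^{1+\nu}}\,dy=\frac{(x/2)^\nu K_{n-\nu}(x)}{\Gamma(1+\nu)},
$$
for $n=j+m$, $\nu=j+i\rho$ and $x=pt$. This gives (iv), with $\omega_l$ the phase of $l^{i\rho}/\Gamma(1+j+i\rho)$.

For (iii), conjugation by $b(r)$ turns a generator into a combination of generators with coefficients at most $e^r$. The $SU(2)$ Casimir then satisfies $\|(\hat L^2)^2b(r)Y\|\le Ce^{4r}$, and Chebyshev's inequality applies.

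For (v) with $m\le0$, set $l=j$ in (A.1). The majorant $y^{1+j+m}(1+y^2)^{-1-j}$ is integrable and $\mathsf d^j_{-j,m}(0)=\delta_{m,-j}$, which gives the claim. The case $m>0$ follows from $\overline{d_{jm}(r)}=d_{jm}(-r)=d_{j,-m}(r)$. ∎

## Appendix B. Coherent state toolbox

Let $\psi=Y|\lambda j,n\rangle$ and $\Psi=g\psi$, with $j>0$ and $\rho=\gamma\lambda j+O(1)$. The classical value of $\Psi$ is $\Pi=L+iK=(1+i\gamma)jR(g)n$. For a self-adjoint generator $X$, write $x$ for the corresponding real component of $(L,K)$. Primes denote a second state in the same representation. The projector $P$ cuts at a spin $l_0$ with $l_0/\lambda\to\ell$.

**Lemma B.** *Fix $\delta,\epsilon>0$. Statements (a)–(c) hold uniformly for $g,g'$ in compact sets.*

(a) *If $|\Pi-\Pi'|\ge\delta\lambda^{-1/2+\epsilon}$, then $\langle\Psi,\Psi'\rangle=O(\lambda^{-\infty})$. If $|L-L'|\ge\delta\lambda^{-1/2+\epsilon}$, then $\langle\Psi,P\Psi'\rangle=O(\lambda^{-\infty})$.*

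(b) *If $|L|\ge\ell+\delta$, then $\|P\Psi\|=O(\lambda^{-\infty})$. If $|L|\le\ell-\delta$, then $\|(1-P)\Psi\|=O(\lambda^{-\infty})$.*

(c) *If $|\Pi-\Pi'|$, $|L\times K|$ and $|L'\times K'|$ are at least $\delta$, then $\langle\Psi,P\Psi'\rangle=O(\lambda^{-1/2+\epsilon})$.*

(d) *Let $g=ub(r)v^{-1}$, and let $n$ make an angle at least $\delta$ with the line obtained by applying $v$ to the third axis. Then $\|P\Psi\|$ and $\langle\psi',\Psi\rangle$ are $O(\lambda^{-\infty})$, uniformly for $r$ above a constant and for all $n'$.*

*Proof.* We first show that
$$
\Big\|\prod_{i=1}^k(X_i-\lambda x_i)\Psi\Big\|\le C_k\lambda^{k/2}\prod_i|\mathrm{Ad}_{g^{-1}}X_i| . \tag{B.1}
$$
By covariance we may take $g=1$ and $\psi\propto(1+|z|^2)^{-1-\lambda j-i\rho}$.

The generators are first order differential operators with polynomial coefficients. For a smooth function $G$,
$$
(X-\lambda x)(G\psi)=(\lambda\,q_XG+\mathcal DG)\psi .
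$$
Here $q_X(0)=0$, and $\mathcal D$ is a first order operator whose coefficients are bounded in $\lambda$. All coefficients and their derivatives grow at most polynomially in $z$.

By induction, the product in (B.1) is a sum of terms $\lambda^aG\psi$, with $G=O(|z|^b)$ at the origin and $2a-b\le k$. Since $\||z|^b\psi\|=O(\lambda^{-b/2})$, the bound follows. The constant $x$ is identified by $\langle\hat L\rangle=\lambda jn$ and $\langle\hat K\rangle=\rho\,\lambda jn/(\lambda j+1)$.

*(a)* Expand the $k$th power of $\lambda(x-x')=(X-\lambda x')-(X-\lambda x)$ and let each factor act on its own state. This gives
$$
|\langle\Psi,\Psi'\rangle|\le C_k\Big(\frac{|\mathrm{Ad}_{g^{-1}}X|+|\mathrm{Ad}_{g'^{-1}}X|}{\lambda^{1/2}\,|x-x'|}\Big)^k. \tag{B.2}
$$
Rotation generators commute with $P$, so for them the same bound holds for $\langle\Psi,P\Psi'\rangle$.

*(b)* Let $\hat L_\parallel$ be the component of $\hat L$ along $L$. It is at most $l_0$ on the range of $P$. For $\lambda|L|>l_0$, (B.1) therefore gives
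$$
\|P\Psi\|\le C_k\Big(\frac{e^r\lambda^{1/2}}{\lambda|L|-l_0}\Big)^k. \tag{B.3}
$$
For the second claim, (B.1) gives $\|(\hat L^2-\lambda^2|L|^2)^k\Psi\|=O(\lambda^{3k/2})$. On the range of $1-P$, the operator in parentheses is bounded below by a positive multiple of $\lambda^2$.

*(c)* We first bound the weight of a single spin. The rotation $e^{i\theta\hat L_\parallel}$ moves $K$ by at least a constant times $|\sin(\theta/2)|$. By (B.2), every spectral projector of $\hat L_\parallel$ has expectation value at most
$$
\frac1{4\pi}\int_0^{4\pi}|\langle\Psi,e^{i\theta\hat L_\parallel}\Psi\rangle|\,d\theta=O(\lambda^{-1/2}).
$$
The transverse components of $L$ vanish, so (B.1) gives $\|(\hat L^2-\hat L_\parallel^2)^k\Psi\|=O(\lambda^k)$. On spin $l$, with $\hat L_\parallel=m$ and $|m|\le l-\lambda^\epsilon$, the operator in parentheses is at least $j\lambda^{1+\epsilon}$. Up to $O(\lambda^{-\infty})$, only $O(\lambda^\epsilon)$ values of $m$ contribute to $P_l\Psi$. Hence
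$$
\sup_l\|P_l\Psi\|^2=O(\lambda^{-1/2+\epsilon}),
$$
and likewise for $\Psi'$.

Now choose a unit generator with $|x-x'|\ge\delta$. By (B.1),
$$
\lambda(x-x')\langle\Psi,P\Psi'\rangle=\langle\Psi,[X,P]\Psi'\rangle+O(\lambda^{1/2}).
$$
Generators change the spin by at most one, so $[X,P]=P_{l_0+1}XP_{l_0}-P_{l_0}XP_{l_0+1}$. The Casimir relation $\hat K^2=\hat L^2+\rho^2-(\lambda j)^2+1$ shows that these blocks have norm $O(\lambda)$. The right-hand side is therefore $O(\lambda^{1/2+\epsilon})$.

*(d)* As in (15), the boost multiplies the transverse part of $L$ by a factor of modulus at least $\cosh r$. So $|L|\ge j\sin\delta\cosh r$, and (B.3) proves the first claim.

For the second, consider the real two-dimensional space of generators on which $\mathrm{Ad}_g$ contracts norms by $e^{-r}$. In the frame of the boost axis it is spanned by $\hat L_1\pm\hat K_2$ and $\hat L_2\mp\hat K_1$, with one choice of signs. Their classical values in $\psi$ form a vector of length at least $j\sqrt{1+\gamma^2}\sin\delta$. Their classical values in $g^{-1}\psi'$ are $O(e^{-r})$. Apply (B.2) to $\langle g^{-1}\psi',\psi\rangle$; the numerator is uniformly bounded. ∎

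## References

1. J. Engle, E. Livine, R. Pereira, C. Rovelli, *LQG vertex with finite Immirzi parameter*, arXiv:0711.0146.
2. S. Speziale, *Boosting Wigner's nj-symbols*, arXiv:1609.01632.
3. P. Donà, G. Sarno, arXiv:1807.03066; F. Gozzini, *A high-performance code for EPRL spin foam amplitudes*, arXiv:2107.13952.
4. J. Martinon, *sl2cfoam++: Recurrence-based and hypergraph-aware library for the computation of Lorentzian EPRL spin-foam amplitudes*, arXiv:2612.32464.
5. J. Engle, R. Pereira, arXiv:0805.4696; W. Kamiński, arXiv:1010.5384; see also J. Baez, J. Barrett, arXiv:gr-qc/0101107.
6. P. Donà, P. Frisoni, *How-To compute EPRL spin foam amplitudes*, arXiv:2202.04360.
7. P. Frisoni, F. Gozzini, F. Vidotto, arXiv:2112.14781; see also *Studying the EPRL spinfoam self-energy*, arXiv:2112.08528.
8. P. Donà, P. Frisoni, E. Wilson-Ewing, arXiv:2206.14755; P. Donà, P. Frisoni, arXiv:2302.00072.
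9. P. Donà, M. Han, H. Liu, *Spinfoams and high performance computing*, arXiv:2212.14396.
10. P. Donà, M. Fanizza, G. Sarno, S. Speziale, *Numerical study of the Lorentzian Engle-Pereira-Rovelli-Livine spin foam amplitude*, arXiv:1903.12624.
11. P. Donà, M. Fanizza, P. Martin-Dussaud, S. Speziale, *Asymptotics of SL(2,C) coherent invariant tensors*, arXiv:2011.13909.
12. J. D. Christensen, *Finiteness of Lorentzian 10j symbols and partition functions*, arXiv:gr-qc/0512004.
13. P. Bjørstad, G. Dahlquist, E. Grosse, BIT 21 (1981) 56.
14. J. Barrett, R. Dowdall, W. Fairbairn, F. Hellmann, R. Pereira, *Lorentzian spin foam amplitudes: graphical calculus and asymptotics*, arXiv:0907.2440.
15. W. Kamiński, H. Sahlmann, *The hessian in spin foam models*, arXiv:1906.05258.
16. W. Rühl, *The Lorentz Group and Harmonic Analysis*, Benjamin, 1970.
17. G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.
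18. *NIST Digital Library of Mathematical Functions*.
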